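# Fold cobordism and the Kahn–Priddy map: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Szűcs's computation of the cobordism groups of cooriented codimension one fold maps, and of his results on higher Morin maps. No classifying space of singular maps is used. A null-bordant top stratum is removed by varying one coefficient in a pair of polynomials. The Kahn–Priddy map appears because the differential of the Whitney umbrella, completed by a normal vector, is a reflection up to homotopy.

## 1. The theorems, and what is new

An *$r$-map* is a smooth map $f\colon M^n\to\mathbb R^{n+1}$ of a compact oriented manifold having only the Morin singularities $A_k=\Sigma^{1_k,0}$ with $k\le r$. Thus $0$-maps are immersions, $1$-maps are fold maps, and $2$-maps are cusp maps. If $M$ has boundary, the target is $\mathbb R^n\times[0,\infty)$ and $f$ is a product $\partial f\times\mathrm{id}$ near the boundary. Let $C_r(n)$ be the cobordism group of $r$-maps of closed $n$-manifolds; cobordisms are also $r$-maps.

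Write $\pi_n^s$ for the $n$th stable stem. For a line $\ell\subset\mathbb R^N$, let $R_\ell$ be the reflection in $\ell^\perp$. The maps $\mathbb{RP}^{N-1}\to O(N)\subset\Omega^NS^N$, $\ell\mapsto R_\ell$, induce the Kahn–Priddy homomorphism $\lambda\colon\pi_n^s(\mathbb{RP}^\infty)\to\pi_n^s$.

**Theorem 1** (Szűcs [Sz2, Theorem A]). *For $n\ge1$ the group $C_1(n)$ is finite. Its odd part is isomorphic to that of $\pi_n^s$, and its $2$-primary part is isomorphic to*
$$\ker\big(\lambda\colon\pi^s_{n-1}(\mathbb{RP}^\infty)\to\pi^s_{n-1}\big).$$

**Theorem 2** (Szűcs [Sz2, Theorems B and C]). *The groups $C_r(n)$ are finitely generated. For $k\ge0$ and $\Lambda=\mathbb Z[1/(2k+1)!]$,*
$$C_{2k+1}(n)[\tfrac12]\cong C_{2k}(n)[\tfrac12],\qquad C_{2k}(n)\otimes\Lambda\cong\bigoplus_{i=0}^k\pi^s_{n-4i}\otimes\Lambda .$$

For finitely generated groups, these are the isomorphisms modulo Serre classes stated in [Sz2].

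**Previous proofs.** The proof of Theorem 1 in [Sz2], also presented in [Cs, §4.3.1], has three stages.

1. It obtains an exact sequence from the global normal forms and classifying spaces of [RSz] and the "key fibration" of [Sz1]. Terpai [T] gave a simpler proof of that fibration.
2. It identifies the boundary map with the figure 8 construction, using the multicompression theorem [RS].
3. It quotes Koschorke's theorem [K] that the figure 8 construction is $\lambda$.

For Theorem 2, [Sz2] also uses a theorem comparing singular and multiple points, theorems of Herbert and Eccles–Mitchell on multiple points, and Arlettaz's bound for the Hurewicz map. Later, [NST] determined the $3$-primary part of $C_2(n)$ up to extension, again using the key fibration. We do not treat that refinement.

**What is new.** The statements are Szűcs's. The contribution is a proof that uses none of the results just listed.

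- Stage 1 is replaced by Taylor's formula and one linear homotopy (Lemmas 1 and 2).
- Stages 2 and 3 are replaced by one $3\times3$ matrix (Lemma 3).
- Theorem 2 follows by capping off the link of a single singular point. Multiple points play no role.

The idea of classifying a map by its top stratum, and the product construction in §5, are from [Sz1, Sz2]. Lemma 2 is in the spirit of Whitney's cancellation of two umbrellas along an arc [Wh].

## 2. Classical tools

Besides transversality and the Pontryagin–Thom construction, we use only the following.

**Serre [Se]; Kahn–Priddy [KP].** For $n\ge1$, the group $\pi_n^s$ is finite, and it has no $p$-torsion if $n<2p-3$. The image of $\lambda$ is its $2$-primary part. We also use Serre's finite generation theorem and his mod $\mathcal C$ Whitehead theorem.

**Hirsch [H].** Let $E$ be a vector bundle of positive rank over a compact manifold $U$, with total space of dimension $m$. Every stable trivialization of $TU\oplus E$ is induced, up to homotopy, by an immersion in $\mathbb R^m$ of a neighbourhood of the zero section. If an immersion inducing it is already given over a neighbourhood of a closed collar of $\partial U$, that immersion can be kept over the collar. (Stable trivializations suffice because $O/O(m)$ is $(m-1)$-connected and $\dim U<m$.)

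In particular, the cobordism group of framed immersed $n$-manifolds in any positive codimension is $\pi_n^s$ [We]. So $C_0(n)=\pi_n^s$.

**Morin's criterion** ([M]; see also [Sa, Corollary 2.9]). Let $G(y,x)$ be an $\mathbb R^2$-valued function on an open subset of $Y\times\mathbb R$, with regular value $0$. Derivatives $G^{(i)}$ are always taken in $x$. The projection $G^{-1}(0)\to Y$ has an $A_k$ point exactly where
$$G=G'=\dots=G^{(k)}=0,\qquad G^{(k+1)}\ne0,\qquad (G,\dots,G^{(k)})\text{ is a submersion.}$$
The usual statement has $G=g(u,x)-z$, for the map $(u,x)\mapsto(u,g(u,x))$. The form above follows because the conditions are unchanged when $G$ is multiplied by an invertible matrix function.

### Cobordisms from equations

All line bundles $L$ carry metrics, so $L^2=\mathbb R$. Let $j\colon Y^{n+1}\to\mathbb R^{n+1}$ be an immersion and $L\to Y$ a line bundle. Let $G=(p,q)$ be a section of $L^{r+1}\oplus L^r$, transverse to zero, over an open subset $\Omega$ of the total space of $L$.

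The zero set of $G$ is canonically oriented. Indeed, $j$ orients $Y$, and reversing a local unit vector of $L$ changes the sign of the fibre coordinate $x$ and of exactly one of $p,q$. We say that $G$ *describes* an $r$-map $f$ on an open set $T\subset\operatorname{int}M$ if $T$ is identified with this oriented zero set so that $f|_T=j\circ\mathrm{pr}$.

**(D)** *Let $G_0$ describe $f$ on $T$, and let $G_\tau$, $0\le\tau\le1$, be a homotopy with $G_\tau^{(r+1)}$ nowhere zero. Suppose that, outside a compact subset of $\Omega$, every $G_\tau$ is transverse to zero and has the same zeros as $G_0$. Then, after a small perturbation, replacing $T$ by $G_\tau^{-1}(0)$ gives a cobordism of $r$-maps, fixed on $\partial M$.*

Indeed, by jet transversality a small compactly supported perturbation makes $(G,\dots,G^{(k)})$ transverse to zero for all $k\le r$, both for $G_1$ and for the whole homotopy. Morin's criterion then applies. No perturbation is needed near a closed set where transversality already holds. A small one creates no $A_r$ point on a closed set where $(G,\dots,G^{(r)})$ has no zero.

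## 3. The top stratum

Fix $r\ge1$. Let $I_r(n)$ be the bordism group of triples $(V,L,\beta)$, where $V$ is a closed $(n-2r)$-manifold, $L\to V$ is a line bundle, and $\beta$ is a stable trivialization of $TV\oplus L^{\oplus r}$. The Thom space of $r$ copies of the tautological line bundle is $\mathbb{RP}^\infty/\mathbb{RP}^{r-1}$, so
$$I_r(n)=\pi^s_{n-r}(\mathbb{RP}^\infty/\mathbb{RP}^{r-1}),\qquad I_1(n)=\pi^s_{n-1}(\mathbb{RP}^\infty).$$
The reduced $\mathbb Z[\frac12]$-homology of this space vanishes for odd $r$, and is that of the bottom cell for even $r$. Hence $I_r(n)$ is finitely generated, and:

- for odd $r$, it is a finite $2$-group;
- for even $r$, the map $\iota\colon\pi^s_{n-2r}\to I_r(n)$ given by trivial $L$ becomes an isomorphism after inverting $2$.

**The model.** For a line bundle $L\to V$ and $x\in L$, put
$$P_w(x)=\Big(x^{r+1}+\sum_{i=0}^{r-1}a_ix^i,\ \ \sum_{i=0}^{r}b_ix^i\Big)\in L^{r+1}\oplus L^r ,$$
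where $a_i\in L^{r+1-i}$ and $b_i\in L^{r-i}$. The coefficient vectors $w=(a_i,b_i)$ form a bundle $\eta=L^{\oplus r}\oplus\mathbb R^{r+1}$ over $V$. Define
$$\Phi\colon\{(w,x):P_w(x)=0\}\longrightarrow\eta,\qquad (w,x)\mapsto w.$$
In each fibre this is Morin's normal form of $A_r$. It is proper, because the first polynomial is monic. We need two evident facts.

**(a)** $(P_w,\dots,P_w^{(r)})$ vanishes at $x$ exactly when $w=0$ and $x=0$. So the $A_r$-set of $\Phi$ is $V$, which is also the preimage of the zero section.

**(b)** Let $e\in\eta$ have $a_0=1$ if $r$ is odd, $b_0=1$ if $r$ is even, and all other coordinates zero. For $h>0$, $P_{he}$ has no zero, since it equals $(x^{r+1}+h,0)$ or $(x^{r+1},h)$ respectively.

In the next two lemmas, $f\colon M^n\to\mathbb R^{n+1}$ is an $r$-map whose $A_r$-set $V$ misses $\partial M$, and $L=\ker df|_V$. Thus $V$ is a closed $(n-2r)$-manifold immersed by $f$.

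**Lemma 1.** *The map $f$ is cobordant, rel boundary, to an $r$-map with the same $A_r$-set that equals $j\circ\Phi$ near $V$. Here $j$ is an immersion in $\mathbb R^{n+1}$ of a neighbourhood of the zero section of $\eta$. The class*
$$\sigma(f)=[V,L,dj|_V]\in I_r(n)$$
*is an additive cobordism invariant.*

*Proof.* Let $j\colon Y\to\mathbb R^{n+1}$ be an immersed tubular neighbourhood of $f|_V$, and pull $L$ back to $Y$. On a neighbourhood $T$ of $V$, the map $f$ lifts to $Y$. Choose an $L$-valued function $x$ on $T$ that vanishes on $V$ and has $dx|_L=\mathrm{id}$ there. Together with the lift, it embeds a smaller $T$ in the total space of $L\to Y$, with codimension two.

Let $\nu$ be the normal bundle of this embedding along $V$, pulled back to a neighbourhood of $V$. Near $V$, the submanifold $T$ is the transverse zero set of a section $G$ of $\nu$. To get $G$, take local equations whose normal derivative along $V$ is the identity, and patch them by a partition of unity.

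By Morin's criterion, $G^{(r+1)}|_V/(r+1)!$ embeds $L^{r+1}$ in $\nu$. The orientations of $M$ and $Y$ identify $\det\nu$ with $L$, and hence the complement of $L^{r+1}$ with $L^r$. Now $G=(p,q)$ describes $f$ near $V$, and $G^{(r+1)}=((r+1)!,0)$ on $V$.

Near $V$, the set $\{p^{(r)}=0\}$ is the graph of a section of $L\to Y$ vanishing on $V$. Translate $x$ to make it the zero section. Taylor's formula gives
$$G(y,x)=P_{w(y)}(x)+x^{r+1}E(y,x),\qquad w|_V=0,\quad E|_V=0.$$
The submersion condition in Morin's criterion says that $w$ is transverse to zero along $V$. Use $w$ to identify $Y$ with $\eta$ near $V$.

It remains to remove the remainder. Fix a thin tube $\Omega$ around $V$ on whose closure $p^{(r+1)}>0$. Take a cutoff $\chi$ equal to $1$ near $V$, supported within distance $\delta$ of $V$, with $\chi^{(i)}=O(\delta^{-i})$. Put
$$G_\tau=(p_\tau,q_\tau)=G-\tau\chi\,x^{r+1}E.$$
Since $x^{r+1}E$ vanishes to order $r+2$ along $V$, we have $G_\tau^{(r+1)}-G^{(r+1)}=O(\delta)$. So for small $\delta$ we still have $p_\tau^{(r+1)}>0$, and $p_\tau^{(r)}$ vanishes only at $x=0$. There the derivatives of $G_\tau$ up to order $r$ are those of $P_w$. Thus $(G_\tau,\dots,G_\tau^{(r)})$ vanishes exactly on $V$, and does so transversally. As $G_1=P_w$ near $V$, (D) gives the required cobordism.

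The choices used to define $\sigma(f)$ were a tubular neighbourhood, metrics, $x$ and $G$. If they are made at the two ends of a cobordism, they extend over it. The same construction then makes the $A_r$-set of the cobordism a bordism of triples. So $\sigma$ is well defined and invariant, and it is clearly additive. ∎

**Lemma 2.** *If $\sigma(f)=0$, then $f$ is cobordant, rel boundary, to an $(r-1)$-map.*

*Proof.* We attach a null-bordism of $V$ along the ray $\mathbb R_{>0}\,e$, which $\Phi$ misses, and push the singular set across it.

Write $\eta=\eta'\oplus\mathbb Re$. By Lemma 1 and the properness of $\Phi$, we may assume that $f=j\circ\Phi$ on the $\Phi$-preimage of a box
$$\{y+he:\ y\in\eta',\ |y|\le2\delta,\ |h|\le2\delta\}.$$
Let $U_0$ be a null-bordism of $(V,L,dj)$. The bundles $L,\eta',\eta$ extend over it. Add an outer collar to get $U=(V\times[-\delta,0])\cup U_0$, and continue this collar inward to $V\times[-\delta,2\delta]$. Let $h\colon U\to\mathbb R$ equal the collar coordinate on the collar and be at least $2\delta$ elsewhere. On the total space of $\eta'\to U$ consider the section
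$$w_0(u,y)=y+h(u)e$$
of $\eta$.

Over the collar, $w_0$ identifies this total space with a slab in $\eta|_V$. So $j\circ w_0$ is an immersion there, near the zero section. The stable trivialization of $TU\oplus\eta'$ that it induces extends over $U$, because $U_0$ is a null-bordism. Since $\eta'$ has rank $2r>0$, Hirsch's theorem gives, for small $\varepsilon$, an immersion
$$Y=\{(u,y):u\in\operatorname{int}U,\ |y|<\varepsilon\}\longrightarrow\mathbb R^{n+1}$$
that equals $j\circ w_0$ where $h\le\delta$. (If $M$ has boundary, use the open half-space as the target.)

By (b), the properness of $\Phi$ and the compactness of $U$, we can take $\varepsilon$ so small that $P_{w_0}$ has no zeros over $\{h\ge\delta\}$. Then $P_{w_0}$, regarded over all of $Y$, describes $f$ on a neighbourhood of $V$.

Choose a compactly supported function $\rho\ge0$ on $Y$ with $\rho(u,0)>h(u)$ for all $u\in U_0=\{h\ge0\}$. Put
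$$w_\tau=y+(h-\tau\rho)\,e .$$
The section $w_1$ has no zero, because $h-\rho<0$ wherever $y=0$. The homotopy $P_{w_\tau}$ changes only over the support of $\rho$, and there its zeros stay in a compact set. So (D) applies. By (a), the resulting map has no $A_r$ point. ∎

Consequently the sequence
$$C_{r-1}(n)\longrightarrow C_r(n)\xrightarrow{\ \sigma\ }I_r(n)\tag{1}$$
is exact. By induction on $r$, every $C_r(n)$ is finitely generated.

## 4. Folds

We first put $\lambda$ in Pontryagin–Thom form. An element of $\pi_n^s(\mathbb{RP}^\infty)$ is a bordism class $[S,\beta,\ell]$, where $(S,\beta)$ is a stably framed $n$-manifold that is a framed boundary, and $\ell\colon S\to\mathbb{RP}^{N-1}$ is a map, with $N$ large. By its definition, $\lambda$ twists the framing by the reflections:
$$\lambda[S,\beta,\ell]=[S,\beta\oplus R_\ell].\tag{2}$$
The identification $\pi_n^s(\mathbb{RP}^\infty)=I_1(n+1)$ takes the transverse preimage under $\ell$ of the hyperplane $\mathbb{RP}^{N-2}$, whose normal bundle is the tautological line bundle.

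**Lemma 3.** *Let $F\colon W^{n+1}\to\mathbb R^{n+1}\times[0,\infty)$ be a fold map whose boundary $\partial F$ is an immersion. Then*
$$[\partial F]=\pm\lambda\sigma(F)\in\pi_n^s,$$
*with a sign depending only on $n$. Every element of $I_1(n+1)$ is $\sigma(F)$ for some such $F$.*

*Proof.* For $r=1$ we have $P_w=(x^2+a_0,\ b_1x+b_0)$. Putting $t=b_1$, the model is the Whitney umbrella
$$\Phi\colon\mathbb R\oplus L\to\mathbb R\oplus L\oplus\mathbb R,\qquad \Phi(t,x)=(b_1,b_0,a_0)=(t,-tx,-x^2).$$
By Lemma 1 we may assume $F=j\circ\Phi$ near the disc bundle $D=\{t^2+4x^2\le\varepsilon^2\}$ over the singular set $V$. Let $S=\partial D$.

The manifold $S$ has two stable framings. The immersion $F$ frames $W\setminus\operatorname{int}D$. This gives a framing $\alpha$ of $S$ with $[\partial F]=\pm[S,\alpha]$. On the other hand, $\beta=dj|_V$ trivializes
$$TD\oplus\mathbb R=TV\oplus\mathbb R\oplus L\oplus\mathbb R,$$
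so $(S,\beta)$ is a framed boundary.

Along $S$, the vector field $(0,-2x,t)$ is transverse to $\Phi$, and it gives the coorientation up to a universal sign. Sliding $dj$ radially to the zero section, we see that $\alpha$ is, up to this sign, homotopic to $\beta$ composed with
$$\mathrm{id}_{TV}\oplus\begin{pmatrix}1&0&0\\-x&-t&-2x\\0&-2x&t\end{pmatrix}.$$
The columns are $\partial_t\Phi$, $\partial_x\Phi$ and the transverse field. Deform the entry $-x$ to $0$. In a local trivialization of $L$, write $(t,2x)=\varepsilon(\cos\theta,\sin\theta)$. The lower right block is then $\varepsilon$ times
$$\begin{pmatrix}-\cos\theta&-\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}=R_\ell,\qquad \ell=[\cos\tfrac\theta2:\sin\tfrac\theta2]\subset L\oplus\mathbb R .$$

Embed $L$ isometrically in $V\times\mathbb R^{N-1}$. Then $L\oplus\mathbb R\subset\mathbb R^N$, and $\ell$ becomes a map $S\to\mathbb{RP}^{N-1}$. The plane bundle $L\oplus\mathbb R$ occurs in both summands of $(TD\oplus\mathbb R)\oplus\mathbb R^N$. Rotating one copy into the other moves the reflection to $\mathbb R^N$. By (2),
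$$[\partial F]=\pm[S,\beta\oplus R_\ell]=\pm\lambda[S,\beta,\ell].$$

Finally, $\ell$ is transverse to $\mathbb{RP}^{N-2}$, with preimage $\{\theta=0\}\cong V$. On this preimage $\ell=L$, the normal direction in $S$ is the $x$-direction $L$, and $TV\oplus L$ is stably trivialized by $\beta$. Hence $[S,\beta,\ell]=\pm\sigma(F)$, which proves the formula.

Now let $[V,L,\beta]\in I_1(n+1)$. By Hirsch's theorem and rescaling, $\beta$ is induced by an immersion $J$ in $\mathbb R^{n+1}$ of the unit disc bundle of $\mathbb R\oplus L$. On this disc bundle put
$$F(t,x)=\big(J(t,-tx),\ 1-t^2-x^2\big),$$
straightened to a product near the boundary. Near $V$ we have $F=j\circ\Phi$ with $j(b_1,b_0,a_0)=(J(b_1,b_0),\,1-b_1^2+a_0)$. So $F$ is a fold map with $\sigma(F)=[V,L,\beta]$, up to a universal sign. ∎

**Proof of Theorem 1.** We claim that the sequence
$$\pi_n^s(\mathbb{RP}^\infty)\xrightarrow{\lambda}\pi_n^s\longrightarrow C_1(n)\xrightarrow{\sigma}\pi^s_{n-1}(\mathbb{RP}^\infty)\xrightarrow{\lambda}\pi^s_{n-1}$$
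is exact.

- At $\pi_n^s$: by Lemma 3, the classes of immersions that bound fold maps form exactly the image of $\lambda$.
- At $C_1(n)$: this is (1).
- At $\pi^s_{n-1}(\mathbb{RP}^\infty)$: Lemma 3 with empty boundary gives $\lambda\sigma=0$. Conversely, if $\lambda z=0$, use Lemma 3 to choose $F$ with $\sigma(F)=z$. Then $\partial F$ bounds an immersion in the opposite half-space. Gluing it on gives a closed fold map with invariant $z$.

So $C_1(n)$ has a subgroup $\operatorname{coker}\lambda$ (in degree $n$) with quotient $\ker\lambda$ (in degree $n-1$). By Kahn–Priddy, the subgroup is the odd part of the finite group $\pi_n^s$. The quotient lies in the finite $2$-group $I_1(n)$. Hence $C_1(n)$ is finite, and these two groups are its odd part and its $2$-primary part. ∎

## 5. Higher Morin maps

**Lemma 4.** *Let $\Lambda\subset\mathbb Q$ be a subring. If $\sigma\otimes\Lambda\colon C_r(n)\otimes\Lambda\to I_r(n)\otimes\Lambda$ is onto for all $n$, then (1) becomes a short exact sequence after tensoring with $\Lambda$.*

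*Proof.* Only injectivity of the first map remains. Suppose an $(r-1)$-map $f$ bounds an $r$-map $F$. By hypothesis there are a positive integer $d$, invertible in $\Lambda$, and a closed $r$-map $F'$ with $\sigma(F')=-d\,\sigma(F)$. Translate $F'$ into the open half-space, and apply Lemma 2 to the disjoint union of $F'$ and $d$ copies of $F$. It shows that $d$ copies of $f$ bound an $(r-1)$-map. ∎

**Proof of Theorem 2.** For odd $r$ we have $I_r(n)[\frac12]=0$, so Lemma 4 gives the first isomorphism.

We prove the second by induction on $k$. For $k=0$ it says $C_0(n)=\pi_n^s$. Let $k\ge1$, $r=2k$ and $\Lambda=\mathbb Z[1/(2k+1)!]$. By induction and the first isomorphism,
$$C_{r-1}(n)\otimes\Lambda\cong\bigoplus_{i=0}^{k-1}\pi^s_{n-4i}\otimes\Lambda.\tag{3}$$
A prime $p$ not invertible in $\Lambda$ satisfies $2p-3>4k-1$. By Serre's theorem, (3) therefore gives
$$C_{r-1}(4k-1)\otimes\Lambda=0.$$

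Take the model $\Phi\colon\mathbb R^{4k}\to\mathbb R^{4k+1}$ over a point. Restrict it to the preimage of a ball about $0$ whose boundary is transverse to $\Phi$ on every stratum. By (b), the image misses a boundary point of the ball. Deleting that point turns the ball into a half-space. We obtain an $r$-map with exactly one $A_r$ point, whose boundary represents a class in $C_{r-1}(4k-1)$.

Some positive integer $d$, invertible in $\Lambda$, kills this class. Capping off $d$ copies with an $(r-1)$-map gives a closed $r$-map $g\colon Q^{4k}\to\mathbb R^{4k+1}$. It has exactly $d$ points of type $A_r$, all with the same oriented germ.

Represent a class in $\pi^s_{n-4k}$ by a framed immersed manifold $B$ in $\mathbb R^{n+1}$, with tubular neighbourhood $B\times\mathbb R^{4k+1}\to\mathbb R^{n+1}$. Composing with $\mathrm{id}_B\times g$ gives an $r$-map. The same applies to cobordisms, so we get a homomorphism
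$$s\colon\pi^s_{n-4k}\to C_r(n).$$
The top stratum of $\mathrm{id}_B\times g$ consists of $d$ equally framed copies of $B$ with trivial $L$. Thus $\sigma s=\pm d\,\iota$, which is an isomorphism after tensoring with $\Lambda$. So $\sigma\otimes\Lambda$ is split surjective for every $n$. Lemma 4 gives
$$C_r(n)\otimes\Lambda\cong\big(C_{r-1}(n)\oplus\pi^s_{n-4k}\big)\otimes\Lambda,$$
and (3) completes the induction. ∎
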